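\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newenvironment{stmt}[1]{{\bf #1.\ }\em}{\par}

\begin{document}

\title{The central representation of a nilpotent Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $L\ne0$ be a finite dimensional nilpotent Lie algebra over a field $k$
of characteristic zero and let $Z$ be its centre. Each $z\in Z$ acts on the
cohomology $H(L)$ by contraction. Denote by $Z_0\subseteq Z$ the space of
elements acting by zero. Cairns and Jessup~\cite{cj} conjectured that
$Z_0\ne Z$.

In this note we prove that every quadratic relation among the Euler classes
of the extension $L\to L/Z$ vanishes on $Z_0$, and that
$$\dim L\geq 3\dim Z_0+2$$
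whenever $Z_0\ne0$. This gives the conjecture for several classes of algebras,
with no restriction on the nilpotency class; see Corollary~\ref{cases}.

{\em We do not prove the conjecture in general.} The place where our
argument stops is indicated in~\ref{limits}.

\subsection{}
The action of the exterior algebra $\Lambda Z$ on $H(L)$ is called the central
representation. If it is faithful, then $\dim H(L)\geq 2^{\dim Z}$, as
predicted by Halperin's toral rank conjecture. It is not always faithful, and
the conjecture of Cairns and Jessup asks only that it be nontrivial.

Several cases were established in~\cite{cj}. The conjecture is also known for
two-step nilpotent algebras; see the references in~\cite{cjn}. The closest work
to ours is that of Cairns, Jessup and Nikolayevsky~\cite{cjn}, who prove it for
one-dimensional central extensions of nilpotent algebras having an abelian
ideal of codimension one. Our results neither contain theirs nor follow from it.

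\subsection{}
The proof in~\cite{cjn} exhibits a cocycle whose contraction is not exact.
We argue indirectly, by deforming the cochain complex.

\subsubsection{}
A closed form $h$ of odd degree is a Maurer--Cartan element of the algebra of
cochains, so it defines a new differential $d+h$. If $L$ is nilpotent and
$\deg h\geq 3$, this differential always has cohomology. On the other hand, if
$z$ acts by zero and its Euler class has square zero, a Chern--Simons form
makes the deformed complex acyclic.

\subsubsection{}
The tools are classical. The nonvanishing of twisted cohomology is proven by
Dixmier's induction~\cite{d}. The operation of~\ref{secondary} is one of the
higher operations considered in~\cite{cj}. Bounding the rank of a torus by the
length of a filtration on a minimal equivariant model is a standard method
of transformation groups~\cite{ap}; we use the algebraic
statement given in~\cite{abi}.

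\subsection{Content of the sections}
Section~\ref{central} contains the definitions and the statement of the
results. Twisted cohomology is studied in Section~\ref{twisted}, and the
Theorem is proven in Section~\ref{final}. The two standard results needed for
the dimension bound are stated in the Appendix.

\subsection{Notation}
All Lie algebras are finite dimensional. We write $C(L)=\Lambda L^*$ for the
Chevalley--Eilenberg complex, $d$ for its differential and $H(L)$ for its
cohomology. The exterior product is denoted by juxtaposition, and contraction
with $x\in L$ is denoted by $\iota_x$. For an ideal $I$ we consider $C(L/I)$ as
a subalgebra of $C(L)$.

\section{Central representation}
\label{central}

In this Section $L$ is an arbitrary Lie algebra unless it is said to be
nilpotent.

\subsection{Euler classes}
If $z$ is central, then $d\iota_z+\iota_zd=0$, so $\iota_z$ acts on $H(L)$.
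This action is linear in $z$. Therefore
$$Z_0=\{z\in Z\mid \iota_z\text{ is zero on }H(L)\}$$
is a linear subspace of $Z$.

Extend a functional $\lambda\in Z^*$ to $\zeta\in L^*$. Then $d\zeta$ is a
closed element of $C^2(L/Z)$ whose class depends only on $\lambda$. This
defines a map of algebras
$$\kappa:\Sym(Z^*)\to H(L/Z).$$
A {\em quadratic relation} is a quadratic form $q\in\Sym^2(Z^*)$ such that
$\kappa(q)=0$.

\subsubsection{}
\label{gysin}
Let $0\ne z\in Z$ and put $B=L/kz$. Choose $\zeta\in L^*$ with $\zeta(z)=1$
and put $\omega=d\zeta\in C^2(B)$. The class $e\in H^2(B)$ of $\omega$ is the
{\em Euler class} of $z$. The decomposition $C(L)=C(B)\oplus\zeta C(B)$ gives
the Gysin sequence
\begin{equation}
\label{gysin-eq}
0\to H(B)/eH(B)\overset{\pi^*}{\longrightarrow}H(L)
\overset{\pi_*}{\longrightarrow}\Ker(e)\to 0.
\end{equation}
Here $\Ker(e)$ is the kernel of multiplication by $e$ on $H(B)$, the map
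$\pi^*$ is induced by the inclusion, and $\pi_*$ is induced by
$a+\zeta b\mapsto b$. On $H(L)$ one has $\iota_z=\pi^*\pi_*$. Hence
\begin{equation}
\label{criterion}
z\in Z_0\quad\Longleftrightarrow\quad \Ker(e)\subseteq eH(B).
\end{equation}

\subsection{Results}

\subsubsection{}
\label{main}
\begin{stmt}{Theorem}
Let $L$ be nilpotent.

{\rm(1)} The Euler class of any nonzero $z\in Z_0$ has nonzero square
in $H^4(L/kz)$.

{\rm(2)} Every quadratic relation vanishes identically on $Z_0$.

{\rm(3)} If $Z_0\ne0$, then $\dim L\geq 3\dim Z_0+2$.
\end{stmt}

\subsubsection{}
\label{cases}
\begin{stmt}{Corollary}
The central representation of a nilpotent Lie algebra $L\ne0$ is nontrivial
in each of the following cases.

{\rm(a)} The map $\kappa:\Sym^2(Z^*)\to H^4(L/Z)$ is not injective.

{\rm(b)} There is an ideal $I$ of codimension one such that
$Z\not\subseteq[I,I]$.

{\rm(c)} One has $3\dim Z\geq\dim L-1$.
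\end{stmt}

Both statements are proven in Section~\ref{final}. The following standard
algebra shows that nilpotency cannot be replaced by solvability. A
non-nilpotent algebra with trivial central representation was already given
in~\cite{cj}.

\subsection{Example}
Let $L$ have a basis $t,x,y,z$ with $z$ central and
$$[t,x]=x,\quad [t,y]=-y,\quad [x,y]=z.$$
The centre is $kz$. The cohomology of $B=L/kz$ has the basis
$1,\ t^*,\ e,\ t^*e$, where $e$ is represented by $-x^*y^*$. Thus $e^2=0$ and
$\Ker(e)=eH(B)$. By~(\ref{criterion}) we have $Z_0=Z$, and all three
conclusions of the Theorem fail.

\section{Twisted cohomology}
\label{twisted}

\subsection{Definition}
Let $h\in C(L)$ be a closed homogeneous form of odd degree. Since $dh=0$ and
$h^2=0$, the operator
$$d_h(a)=da+ha$$
has square zero. We put $H(L;h)=\Ker d_h/\im d_h$.

\subsubsection{}
\label{nonvanishing}
\begin{stmt}{Proposition}
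If $L$ is nilpotent and $\deg h\geq3$, then $H(L;h)\ne0$.
\end{stmt}
\begin{proof}
We use induction on $\dim L$. If $L=0$, then $h=0$ and $H(L;h)=k$.

Otherwise choose an ideal $I$ of codimension one, an element $x\notin I$, and
$\xi\in L^*$ with $\xi(I)=0$ and $\xi(x)=1$. Identify $C(I)$ with the algebra of
forms killed by $\iota_x$, so that $C(L)=C(I)\oplus\xi C(I)$. For $a\in C(I)$
one has
$$da=d^Ia+\xi\,Da,\qquad d(\xi a)=-\xi\,d^Ia,$$
where $d^I$ is the differential of $C(I)$ and $D$ is the Lie derivative along
$x$. The operator $D$ preserves degrees, and it is nilpotent since
$\operatorname{ad}x$ is nilpotent.

Write $h=h_0+\xi h_1$ with $h_0,h_1\in C(I)$. Then $d^Ih_0=0$ and
$$d_h(a)=d^I_{h_0}(a)+\xi\,Na,\qquad d_h(\xi a)=-\xi\,d^I_{h_0}(a),$$
where $Na=Da+h_1a$. The equality $d_h^2=0$ shows that $N$ commutes with
$d^I_{h_0}$, and we obtain an exact sequence
$$H(L;h)\longrightarrow H(I;h_0)\overset{N}{\longrightarrow}H(I;h_0).$$
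Since $\deg h_1\geq2$, the operator $N$ preserves the finite filtration
$C^{\geq p}(I)$ and induces $D$ on its quotients. Hence $N$ is nilpotent. By
induction $H(I;h_0)\ne0$, so $N$ has a nonzero kernel on this space.
Therefore $H(L;h)\ne0$.
\end{proof}

\subsubsection{}
\label{not-exact}
\begin{stmt}{Corollary}
Let $L$ be nilpotent and let $\eta\in H^p(L)$ with $p\geq 3$ odd. Then the
kernel of multiplication by $\eta$ on $H(L)$ is strictly larger than
$\eta H(L)$.
\end{stmt}
\begin{proof}
Represent $\eta$ by $h$ and filter $(C(L),d_h)$ by the subspaces
$C^{\geq j}(L)$. The two summands of $d_h$ raise the degree by $1$ and by $p$.
So in the resulting spectral sequence $E_1=C(L)$ with differential $d$, one has
$E_2=\dots=E_p=H(L)$, and the differential on $E_p$ is multiplication by
$\eta$. If its kernel and image were equal, we would have $E_{p+1}=0$. As the
filtration is finite, this would contradict Proposition~\ref{nonvanishing}.
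\end{proof}

\subsection{Chern--Simons forms}
We keep the notation of~\ref{gysin}.

\subsubsection{}
\label{not-free}
\begin{stmt}{Proposition}
Let $L$ be nilpotent and suppose that $e^s=0$ for some $s\geq2$. Then $H(B)$
is not a free module over $k[T]/(T^s)$, where $T$ acts as multiplication
by $e$.
\end{stmt}
\begin{proof}
Choose $u\in C^{2s-1}(B)$ with $du=\omega^s$. The form
$$h=\zeta\omega^{s-1}-u$$
is closed of degree $2s-1\geq3$. Let $\eta$ be its class. For $c\in H(B)$
one has
$$\pi_*(\eta\cdot\pi^*c)=e^{s-1}c.$$

Suppose that $H(B)$ is free. Then multiplication by $e^{s-1}$ is an isomorphism
from $H(B)/eH(B)$ to $\Ker(e)$. Put $A=\im\pi^*$. By~(\ref{gysin-eq}),
multiplication by $\eta$ is injective on $A$ and
$$H(L)=A\oplus\eta A.$$
Since $\eta^2=0$, both the kernel and the image of multiplication by $\eta$ are
equal to $\eta A$. This contradicts Corollary~\ref{not-exact}.
\end{proof}

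\section{Final}
\label{final}

From now on $L$ is nilpotent and $n=\dim L$.

\subsection{Proof of (1) and (2)}

\subsubsection{}
Let $0\ne z\in Z_0$ and suppose that $e^2=0$. By~(\ref{criterion}) one has
$\Ker(e)=eH(B)$. This means that $H(B)$ is free over $k[T]/(T^2)$, contrary to
Proposition~\ref{not-free}. This proves (1).

\subsubsection{}
Let $q$ be a quadratic relation and let $0\ne z\in Z_0$. Choose
$\zeta_1,\dots,\zeta_m\in L^*$ restricting to a basis of $Z^*$, with
$\zeta_1(z)=1$ and $\zeta_j(z)=0$ for $j>1$. Then $d\zeta_1$ represents $e$.
For $j>1$ the form $\zeta_j$ belongs to $C(B)$, so $d\zeta_j$ is exact in
$C(B)$. Hence the map $H(L/Z)\to H(B)$ takes $\kappa(q)=0$ to $q(z)e^2$.
By (1) we get $q(z)=0$. This proves (2).

\subsection{A secondary operation}
\label{secondary}
Let $z\in Z_0$. If $a\in C^p(L)$ is closed, then $\iota_za=db$ for some $b$.
The form $\iota_zb$ is closed, since $d\iota_zb=-\iota_z^2a=0$. Put
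$$\sigma_z[a]=[\iota_zb]\in H^{p-3}(L).$$
This does not depend on $b$: two choices differ by a closed form, and the
contraction of a closed form is exact. If $a=da'$, one can take
$b=-\iota_za'$, and then $\iota_zb=0$. So $\sigma_z$ is well defined.

\subsubsection{}
\label{ends}
\begin{stmt}{Lemma}
The operation $\sigma_z$ vanishes on $H^3(L)$ and on $H^n(L)$.
\end{stmt}
\begin{proof}
We can suppose $z\ne0$. Let $\alpha\in H(L)$. By~(\ref{criterion}) one has
$\pi_*\alpha=e\gamma$ for some $\gamma\in H(B)$. We claim that for any such
$\gamma$
\begin{equation}
\label{sigma}
\sigma_z\alpha=\pi^*\gamma.
\end{equation}
Indeed, if $a$ and $c$ are cocycles representing $\alpha$ and $\gamma$, then
$\iota_za=\omega c+dc'$ with $c'\in C(B)$. We can take $b=\zeta c+c'$, and
then $\iota_zb=c$.

Let $\alpha\in H^3(L)$. Then $\gamma$ is a scalar and
$e^2\gamma=e\,\pi_*\alpha=0$. By (1) we get $\gamma=0$.

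Let $\alpha\in H^n(L)$. The algebra $H(B)$ satisfies Poincar\'e duality since
$B$ is nilpotent. As $e^2\ne0$, the one-dimensional space $H^{n-1}(B)$ lies in
$e^2H(B)$. So $\gamma$ can be chosen in $eH(B)$, and then $\pi^*\gamma=0$.
\end{proof}

\subsection{Proof of (3)}
Let $z_1,\dots,z_r$ be a basis of $Z_0$, where $r\geq1$. Put
$$S=k[t_1,\dots,t_r],\qquad \iota=\sum_j t_j\iota_{z_j}.$$
The $S$-linear operator $d+\iota$ on $S\otimes C(L)$ has square zero.

\subsubsection{}
\label{cartan}
\begin{stmt}{Lemma}
The homology of $(S\otimes C(L),\,d+\iota)$ is isomorphic to $H(L/Z_0)$.
In particular, it is nonzero and finite dimensional.
\end{stmt}
\begin{proof}
Choose $\zeta_1,\dots,\zeta_r\in L^*$ dual to $z_1,\dots,z_r$. Then
$$S\otimes C(L)=C(L/Z_0)\otimes S\otimes\Lambda(\zeta_1,\dots,\zeta_r).$$
Filter this space by the degree in the first factor. The filtration is finite,
$d$ strictly raises it, and $\iota$ induces the Koszul differential on
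$S\otimes\Lambda(\zeta_1,\dots,\zeta_r)$, whose homology is $k$. Therefore the
inclusion of $(C(L/Z_0),d)$ is a quasi-isomorphism.
\end{proof}

\subsubsection{}
Apply the perturbation lemma~\ref{hpl} to the perturbation $\iota$ of $d$.
We obtain a differential
$$\delta=\delta_1+\delta_2+\cdots,\qquad
\delta_j=(-1)^{j-1}P\iota(K\iota)^{j-1}J,$$
on $F=S\otimes H(L)$, whose homology is that of Lemma~\ref{cartan}. The term
$\delta_j$ maps $H^p(L)$ to $S\otimes H^{p-2j+1}(L)$.

By the definition of $Z_0$ one has $\delta_1=0$. Give the $t_j$ arbitrary values
in $k$ and put $z=\sum t_jz_j$. If $a$ is closed, then $\iota_za$ is exact, so
$\iota_za=dK\iota_za$. Hence $\delta_2$ specializes to $-\sigma_z$. Since $k$
is infinite, Lemma~\ref{ends} implies that $\delta_2$ vanishes on $H^3(L)$
and on $H^n(L)$.

Thus, if $\delta$ has a nonzero component from $H^p(L)$ to
$S\otimes H^{p'}(L)$, then
\begin{equation}
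\label{gaps}
p-p'\geq3,\quad\text{and}\quad p-p'\geq5\ \text{ if }\ p'=0\ \text{ or }\ p=n.
\end{equation}

\subsubsection{}
Note that $n\geq5$ by (1). Define
$$\ell(p)=\left\lfloor\frac{p-1}{3}\right\rfloor\quad(1\leq p\leq n-1),\qquad
\ell(0)=\ell(1),\qquad \ell(n)=\ell(n-1).$$
Let $p,p'$ satisfy~(\ref{gaps}). After replacing $0$ by $1$ and $n$ by $n-1$,
their difference is still at least $3$. Hence $\ell(p')<\ell(p)$. So the
submodules
$$F^j=\bigoplus_{\ell(p)\leq j}S\otimes H^p(L)$$
form a free flag in $F$, in the sense of~\ref{class}, of length
$\lfloor(n-2)/3\rfloor$.

The homology of $F$ is nonzero and finite dimensional, so its annihilator in
$S$ has height $r$. The inequality~\ref{class} gives $r\leq(n-2)/3$.
The Theorem is proven.

\subsection{Proof of Corollary~\ref{cases}}
Suppose that $Z_0=Z$. Since $L\ne0$ is nilpotent, $Z\ne0$. Condition (a) then
contradicts (2), and condition (c) contradicts (3).

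Assume (b) and choose $z\in Z$ outside $[I,I]$. There is $\zeta\in L^*$
vanishing on $[I,I]$ with $\zeta(z)=1$. The form $d\zeta$ restricts to zero on
$I$, so it is divisible by a linear form with kernel $I$. Hence
$(d\zeta)^2=0$, which contradicts (1). \qed

\subsection{Concluding remarks}

\subsubsection{}
Let $0\ne z\in Z_0$. By~(\ref{criterion}), the kernel of $e$ is zero in degree
one and lies in $ke$ in degree two. In view of (1), both maps
$$e:H^1(B)\to H^3(B),\qquad e:H^2(B)\to H^4(B)$$
are injective. A counterexample to the conjecture must have this property for
every nonzero central element.

\subsubsection{}
\label{limits}
By~(\ref{criterion}), the element $z$ acts nontrivially exactly when
multiplication by $e$ on $H(B)$ has a Jordan block of size one.
Proposition~\ref{not-free} says that the blocks cannot all have the same size
$s\geq2$. This suffices when $e^2=0$. It does not exclude, for instance, a
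mixture of blocks of sizes two and three, and we do not know how to exclude it.

\section{Appendix: differential modules}

\subsection{Perturbation lemma}
\label{hpl}
Choose maps of complexes $J:H(L)\to C(L)$ and $P:C(L)\to H(L)$ inducing the
identity in cohomology, and an operator $K$ of degree $-1$ on $C(L)$, such that
$$\id-JP=dK+Kd,\qquad KJ=0,\quad PK=0,\quad K^2=0.$$
Extend them $S$-linearly. Let $\iota$ be an $S$-linear operator on
$S\otimes C(L)$ such that $(d+\iota)^2=0$ and $K\iota$ is nilpotent. Then
$$\delta=P\iota(\id+K\iota)^{-1}J$$
has square zero, and $(S\otimes H(L),\delta)$ is homotopy equivalent over $S$
to $(S\otimes C(L),d+\iota)$; see~\cite{g}. In our application $K\iota$ lowers
the degree of forms by two, so it is nilpotent.

\subsection{Class inequality}
\label{class}
Let $S$ be a commutative noetherian ring containing a field, and let $F$ be a
finitely generated $S$-module with an endomorphism $\delta$ of square zero. A
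{\em free flag of length $l$} in $F$ is a filtration
$$0=F^{-1}\subseteq F^0\subseteq\dots\subseteq F^l=F$$
with free successive quotients such that $\delta F^j\subseteq F^{j-1}$. If such
a flag exists and the homology of $F$ is nonzero, then $l$ is at least the
height of the annihilator of this homology~\cite{abi}.

\end{document}
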